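\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\jet}{\operatorname{jet}}
\newcommand{\CME}{\mathrm{CME}}
\newcommand{\QME}{\mathrm{QME}}
\newcommand{\RG}{\mathrm{RG}}

\begin{document}

\title{Quantization of the Nonlinear Sigma Model without Anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

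\begin{abstract}
We prove that the target symmetries of the perturbative nonlinear sigma model are never anomalous. For every pseudo-Riemannian target, every Wess-Zumino term, and every finite dimensional Lie algebra of vector fields preserving both, we construct a canonical solution of the quantum master equation in Costello's formalism, to all orders in $\hbar$. The source may be a Euclidean space or any closed Riemannian manifold, of dimension at least two. This removes all hypotheses on the target from a theorem of Nguyen for homogeneous spaces. When the source is the plane, we also classify the renormalizable quantizations: they correspond exactly to formal deformations of the metric, the Wess-Zumino form, and the Lie algebra action. The proofs rest on a form of dimensional regularization adapted to heat kernel effective field theories.
\end{abstract}

\maketitle

\tableofcontents

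\section{Introduction}

The nonlinear sigma model is the theory of maps $\pi:\Sigma\to X$ with action
\[
S(\pi)=\frac12\int_\Sigma g_{ij}(\pi)\langle d\pi^i,d\pi^j\rangle+\int_\Sigma\pi^*B .
\]
Here $g$ is a metric on $X$, and the second term, the Wess-Zumino term, involves a local primitive $B$ of a closed form $\omega$ of degree $\dim\Sigma+1$. To expand the theory about constant maps one chooses coordinates around each point of $X$. In these coordinates, both a change of base point and an isometry of $X$ act nonlinearly, and a regulator need not respect either. The question is whether counterterms can restore both to all orders in $\hbar$.

The established approach is cohomological. Friedan \cite{Fr} located the possible obstructions for homogeneous targets in finite dimensional cohomology groups. Becchi, Blasi, Bonneau, Collina and Delduc \cite{BBBCD} treated compact coset spaces, and Becchi and Piguet \cite{BP} studied models with a Wess-Zumino term. Nguyen \cite{Ng} formulated the problem for $\Sigma=\R^2$ and $\omega=0$ as a quantum master equation in the framework of Costello \cite{Cos}, and proved that diffeomorphism covariance is not anomalous. For isometries he assumed that $X=G/H$ with $H$ compact, and that either (a) $G$ is compact and semisimple or (b) the isotropy representation is irreducible. He then found the obstruction space $H^1(X;\Met^G)$, where $\Met^G$ is the space of invariant symmetric two-tensors modulo Lie derivatives of $g$ along invariant vector fields. Thus there is no anomaly if, in addition, $H^1(X)=0$. He left open whether (a) and (b) are needed. Later, Grady and Williams \cite{GW} computed the deformation complex without ghosts for isometries, including its closed three-forms, and quantized to one loop. Curved surfaces were treated to first order in \cite{CDDR}.

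We show that none of these hypotheses is needed. Below, a quantization is an effective field theory satisfying the global quantum master equation of \cite{Ng} (Definition \ref{DefTheory}).

\begin{Theorem}\label{MainThm}
Let $\Sigma$ be $\R^m$ or a closed Riemannian manifold of dimension $m$, with $m\geq2$. Let $(X,g)$ be any pseudo-Riemannian manifold and $\omega$ any closed $(m+1)$-form on $X$, with $\Sigma$ oriented if $\omega\neq0$. Let $\rho:\g\to\Vect(X)$ be any action of a finite dimensional Lie algebra that preserves $g$ and $\omega$. Then the sigma model has a canonical quantization to all orders in $\hbar$, in which neither diffeomorphism covariance nor the $\g$-symmetry is anomalous. This quantization is
\begin{enumerate}
\item natural for local isometries of targets that respect $\omega$ and $\rho$;
\item invariant under the isometries of $\Sigma$ (those preserving orientation, if $\omega\ne0$);
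\item renormalizable when $\Sigma=\R^2$.
\end{enumerate}
\end{Theorem}

The action need not be transitive, its isotropy need not be compact, $\g$ need not be reductive or unimodular, and the topology of $X$ is arbitrary.

One would also like to know all quantizations. A \emph{formal deformation} of $(g,\omega,\rho)$ is a triple $(g_\hbar,\omega_\hbar,\rho_\hbar)$ of power series in $\hbar$ with these constant terms, such that $g_\hbar$ is a symmetric two-tensor, $\omega_\hbar$ is a closed form, and $\rho_\hbar:\g\to\Vect(X)[[\hbar]]$ is a Lie algebra homomorphism whose image preserves $g_\hbar$ and $\omega_\hbar$. The group $\exp(\hbar\Vect(X)[[\hbar]])$ of formal diffeomorphisms acts on such triples.

\begin{Theorem}\label{MainThm2}
Let $\Sigma=\R^2$, let $(X,g,\omega,\rho)$ be as in Theorem \ref{MainThm}, and let $1\le N\le\infty$. Modulo $\hbar^N$, there is a canonical bijection between
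\begin{enumerate}
\item homotopy classes of renormalizable quantizations invariant under translations and rotations, and
\item formal deformations of $(g,\omega,\rho)$ up to formal diffeomorphism.
\end{enumerate}
A quantization modulo $\hbar^N$ extends to the next order if and only if the corresponding deformation does. The classes containing a reflection invariant quantization are those with $\omega_\hbar=0$.
\end{Theorem}

Every obstruction met in an order by order quantization is therefore an obstruction to deforming the classical geometry. Such obstructions do occur. In Section \ref{SecEx} we give a homogeneous space with a one-loop quantization that has no two-loop extension. So Theorem \ref{MainThm} cannot be proved by showing that the obstruction class always vanishes, and one has to make the right choice at every order.

We make that choice by dimensional regularization and minimal subtraction. The idea that this scheme respects target space covariance is an old working principle in physics \cite{BLZ,Fr,AFM}. It rests on the action principle of Breitenlohner and Maison \cite{BM}, whose use with antifields is discussed in \cite{Bar}. Keeping the Wess-Zumino term in the physical dimensions follows the treatment of $\epsilon$-tensors in \cite{HV,BM}, and dimensional regularization on curved backgrounds goes back at least to L\"uscher \cite{Lu}. Nguyen avoids the scheme, citing its handling of massless tadpoles and the difficulty of checking Ward identities to all orders. Our contribution is to construct it within Costello's formalism, on flat and curved sources, to prove that it turns the classical master equation into the scale $L$ quantum master equation, and to deduce the two theorems. Heat kernel times are always at most $L$, so there are no infrared divergences and no tadpole is discarded.

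As in \cite{Ng}, everything is perturbative about constant maps and the infrared regulator $L$ is kept finite. We do not classify nonrenormalizable quantizations, and we make no claim about conformal symmetry.

The paper is organized as follows. Section \ref{SecBV} sets up the classical theory, and Section \ref{SecRR} constructs the renormalization scheme. Section \ref{SecCoho} classifies solutions of the classical master equation, and Section \ref{SecEx} gives the example. The main theorems are proved in Section \ref{SecGlobal}. The appendix contains the analysis of Feynman weights.

\section{Batalin-Vilkovisky Geometry}\label{SecBV}

We use the setup of \cite{Ng}, with our own sign conventions. The Chevalley-Eilenberg differential is placed in the coefficient ring instead of being generated by anti-ghosts, which gives the same equations modulo constants. We write $\Delta\geq0$ for the Laplacian of $\Sigma$ and $K_t$ for its heat kernel.

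\subsection{Formal Tensors}

The exponential map identifies the jet at $p\in X$ of a tensor field with a formal tensor field on $T_pX$, that is, a power series in linear coordinates $y^i$. A \emph{formal tensor} is a smooth family of these over $X$. Let $\eta$ be the formal tensor whose value at $p$ is the constant metric $g_p$. The flat connection on jets has the form $\nabla=d_1+Y_\nabla$, where $d_1$ is the Levi-Civita connection and $Y_\nabla$ is a one-form with values in formal vector fields. Vector fields always act by Lie derivative. We use the following standard fact \cite[Prop.~1.3.2]{Sp}, \cite[App.~B]{Ng}.

\begin{Lemma}\label{LemJet}
For any tensor bundle on $X$, the $\nabla$-flat formal tensors are exactly the jets of tensor fields on $X$, and the de Rham complex of $\nabla$ is exact in positive degrees.
\end{Lemma}

Let $A=\Omega^*(X)\otimes\Lambda\g^*$ and $\sd=d_1+d_{CE}$. Then $\sd\eta=0$ and $\sd^2=Y_R$, where $Y_R$ is the linear vector field, with two-form coefficients, given by the curvature. To define homotopies we also allow $\Omega^*(X\times[0,1])$ in place of $\Omega^*(X)$. All constructions below apply to both cases and commute with restriction to the endpoints.

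\begin{Definition}
A \emph{datum} $(h,\theta,Y)$ consists of a formal symmetric two-tensor $h$ and a fiberwise closed formal $(m+1)$-form $\theta$, both with coefficients in $A^0[[\hbar]]$, and a formal vector field $Y$ with coefficients in $A^1[[\hbar]]$. We require $h=\eta$ when $y=0$ and $\hbar=0$. The datum is \emph{flat} if $D=\sd+Y$ satisfies
\[
D^2=0,\qquad Dh=0,\qquad D\theta=0 .
\]
\end{Definition}

Let $e_a$ be a basis of $\g$, with dual basis $c^a$. The hypotheses of Theorem \ref{MainThm} imply that the \emph{geometric datum}
\begin{equation}\label{geom}
\big(\jet g,\ \jet\omega,\ Y_\nabla+c^a\jet\rho(e_a)\big)
\end{equation}
is flat.

\subsection{Functionals and the Classical Master Equation}

Over $p\in X$ we have fields $\pi^i$, the components of a map $\Sigma\to T_pX$, and anti-fields $\check\pi_i$ of degree $-1$. A \emph{functional} is a formal series in $\hbar$, $\pi$ and $\check\pi$ with coefficients in $A$. A term with $n$ legs is given by a tensor-valued kernel, which is a distribution on
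\[
\Sigma_n=\Sigma^n\quad(\Sigma\text{ closed}),\qquad \Sigma_n=\Sigma^n/\R^m\quad(\Sigma=\R^m).
\]
In the second case this builds in translation invariance, and we require the kernel to be a finite sum of derivatives of finite measures. As in \cite{Ng}, terms with no legs are discarded. A functional is \emph{local} if each term is the integral of a polydifferential expression.

A term with $\hbar^i$, $n_1$ field legs and $n_2$ anti-field legs has \emph{weight} and \emph{type}
\[
w=2i+n_1+3n_2-2,\qquad \tau=(w,i).
\]
We order types lexicographically, so that each has finitely many predecessors, and write $F_\tau$ for the part of $F$ of type $\tau$. An \emph{interaction} is a functional of degree zero all of whose terms have positive weight.

With derivatives acting from the left, put
\[
\dv_t=\iint K_t(x,x')\frac{\delta}{\delta\pi^i(x)}\frac{\delta}{\delta\check\pi_i(x')},
\]
and let $\{F,G\}_t=\dv_t(FG)-(\dv_tF)G-(-1)^{|F|}F\,\dv_tG$. This bracket joins a field leg of one argument to an anti-field leg of the other. On local functionals it has a local limit $\{F,G\}$ at $t=0$. Define
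\[
S[h]=\frac12\int h_{ij}(\pi)\langle d\pi^i,d\pi^j\rangle,\qquad
S[\theta]=\int\pi^*B,\qquad S[Y]=\int\check\pi_i\,Y^i(\pi),
\]
where $B$ is any formal primitive of $\theta$. Put $Q=-\{S[\eta],\cdot\}$ and $S_R=S[Y_R]$. A datum determines the local interaction
\[
I(h,\theta,Y)=S[\eta]-S[h]-S[\theta]+S[Y].
\]
The global classical master equation for a local interaction $I$ is the vanishing of
\[
\CME(I)=\sd I+QI+\tfrac12\{I,I\}-S_R .
\]

\begin{Lemma}\label{LemCME}
For $I=I(h,\theta,Y)$ we have $\CME(I)=-S[Dh]-S[D\theta]-S[D^2]$. This vanishes if and only if the datum is flat.
\end{Lemma}

\begin{proof}
The bracket with $S[Y]$ sends $S[h]$ to $S[\Lie_Yh]$ and $S[\theta]$ to $S[\Lie_Y\theta]$. This gives the first two terms. Since $Y$ has odd coefficients, $\sd S[Y]=-S[\sd Y]$ and $\frac12\{S[Y],S[Y]\}=-\frac12S[[Y,Y]]$. This gives the third term, as $D^2=Y_R+\sd Y+\frac12[Y,Y]$. Finally, a sum $S[h']+S[\theta']+S[Y']$ determines its three tensors. The anti-field part gives $Y'$. In the Euler-Lagrange expression of the rest, the coefficient of $\Delta\pi$ gives $h'$, and what remains gives $\theta'$.
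\end{proof}

\section{Regularization and Renormalization}\label{SecRR}

\subsection{Effective Interactions}

Let $P(\eps,L)=\int_\eps^LK_t\,dt$, and let $\pd_{P}=\frac12\iint P(x,x')\,\eta^{ij}\frac{\delta}{\delta\pi^i(x)}\frac{\delta}{\delta\pi^j(x')}$. For an interaction $J$, the functional
\[
W_{\eps,L}(J)=\hbar\log\big(e^{\hbar\pd_{P(\eps,L)}}e^{J/\hbar}\big)
\]
is the usual sum over connected graphs with at least one leg. Let $W'_{\eps,L}(J;F)$ be its derivative in the direction $F$, the sum over such graphs with exactly one vertex taken from $F$.

The weight of a graph is the sum of the weights of its vertices, and each loop contributes a factor of $\hbar$. This gives the following triangularity, which drives all our inductions.
\begin{enumerate}
\item[(T)] The difference $W_{\eps,L}(J)_\tau-J_\tau$ is a finite sum of graphs whose vertices have type less than $\tau$. The difference $W'_{\eps,L}(J;F)_\tau-F_\tau$ is a finite sum of graphs whose $F$-vertex has type less than $\tau$.
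\end{enumerate}

Following \cite{LiLi,Ng}, put $Q_L=Q-[\pd_{P(0,L)},S_R]$ and
\begin{align*}
\QME_L(F)&=\hbar e^{-F/\hbar}\big(\sd+Q_L+\hbar\,\dv_L-S_R/\hbar\big)e^{F/\hbar}\\
&=\sd F+Q_LF+\tfrac12\{F,F\}_L+\hbar\,\dv_LF-S_R .
\end{align*}

\begin{Definition}\label{DefTheory}
A \emph{theory} is a family of interactions $I[L]$, $L>0$, such that $I[L']=W_{L,L'}(I[L])$ and each $I[L]_\tau$ has an asymptotic expansion $\sum_jf_j(L)\Phi_j$ as $L\to0$, with $\Phi_j$ local. It is a \emph{quantization} of the sigma model if $\QME_L(I[L])=0$ for all $L$ and, modulo $\hbar$, its limit as $L\to0$ is the interaction of \eqref{geom}. A \emph{homotopy} is a quantization over $X\times[0,1]$.
\end{Definition}

This is Costello's notion of a theory. By \cite[Ch.~2]{Cos}, theories are exactly the limits of $W_{\eps,L}(I+I^{CT}(\eps))$ with local counterterms, which is how they are introduced in \cite{Ng}.

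The heat equation gives $[\pd_{P(\eps,L)},Q]=\dv_L-\dv_\eps$, and by definition $[\pd_{P(\eps,L)},S_R]=Q_\eps-Q_L$. Also $\pd_P$ commutes with $\sd$, $\dv_t$ and $Q_t-Q$. Hence $e^{\hbar\pd_{P(\eps,L)}}$ intertwines the operators defining $\QME_\eps$ and $\QME_L$. In terms of connected graphs, we have
\begin{align}
W_{L,L'}(W_{\eps,L}(J))&=W_{\eps,L'}(J),\label{semigroup}\\
\QME_L(W_{\eps,L}(J))&=W'_{\eps,L}\big(J;\QME_\eps(J)\big).\label{intertwine}
\end{align}
These identities hold equally on $\Sigma\times\R^k$, for functionals that are translation invariant along $\R^k$.

\subsection{Extra Dimensions}

We now replace $k$ by a complex number $z$. Let $N_n=\{p\in\R^n:\sum p_j=0\}$, and let $\cQ_n$ be the vector space of quadratic forms on $N_n$.

\begin{Definition}
An \emph{extended kernel} with $n$ legs is a distribution on $\Sigma_n\times\cQ_n$ which is a finite sum of derivatives of finite measures, and whose support lies over a compact set of nonnegative forms. It is \emph{local} if it is a finite sum of products of a local kernel with a distribution supported at $0\in\cQ_n$. \emph{Extended functionals} are built from extended kernels. The \emph{restriction} $\res$ is pushforward to $\Sigma_n$.
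\end{Definition}

Boundedness, convergence and holomorphy of families of kernels refer to the dual Banach space of $C_0^r(\Sigma_n\times\cQ_n)$ for some $r$, with supports over a fixed compact set. Both $r$ and this set need only be chosen locally in $z$ and $L$.

For an integer $k\ge0$, an extended kernel has a \emph{realization} on $\Sigma\times\R^k$. Its Fourier transform along $\R^k$ is obtained by pairing the variable $a\in\cQ_n$ with
\[
e^{-a(p)},\qquad a(p)=\sum_{\nu=1}^ka(p^\nu),\qquad p\in N_n\otimes\R^k .
\]
Distributions supported at $a=0$ give the polynomials in the inner products $p_i\cdot p_j$. For $k=0$ the realization is $\res$. For $k\geq n$ it is injective, since the Gram matrices of $p$ then fill an open set and the Laplace transform of a compactly supported distribution is analytic.

All operators above are built from three operations on kernels, which we extend as follows.
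\begin{enumerate}
\item[(i)] \emph{Joining a leg of $F$ to a leg of $G$ at time $t>0$.} Multiply $F\otimes G$ by $K_t$, integrate out the two points, and push forward along $(a,b)\mapsto a+b+tq^2$. Here the momentum $q$ of the new edge and the arguments of $a$ and $b$ are expressed in the remaining momenta by momentum conservation.
\item[(ii)] \emph{Joining two legs of $F$ at time $t>0$.} Give the legs momenta $q$ and $-q$, and write $a+tq^2=\alpha q^2+2\beta q+a_0$, with $\beta$ linear and $a_0$ quadratic in the remaining momenta. Multiply by $K_t\cdot(4\pi\alpha)^{-z/2}$, integrate out the two points, and push forward along $a\mapsto a_0-\beta^2/\alpha$.
\item[(iii)] \emph{Applying the Laplacian to the $j$th leg.} Apply $\Delta$ plus the constant vector field on $\cQ_n$ that realizes multiplication by $|p_j|^2$.
\end{enumerate}
In (ii), if $a$ is nonnegative then $\alpha\geq t$ and the new form is nonnegative. So all three are continuous operations on extended kernels. Operation (ii) is entire in $z$, and the others do not involve $z$. If $G$ is local, then (i) amounts to applying $e^{-t\Delta}$ to a test function, so it extends continuously to $t=0$. By Gaussian integration, at $z=k$ these operations realize the usual ones on $\Sigma\times\R^k$. In particular, at $z=0$ they commute with $\res$.

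\begin{Lemma}\label{LemTransfer}
Consider finite sums of compositions of (i)--(iii), applied to fixed extended kernels and integrated over compact sets of admissible times, with coefficients polynomial in $z$. If two such expressions agree at all large integers $z$, they agree for all $z\in\C$.
\end{Lemma}

\begin{proof}
Pair their difference with a test function. Apart from polynomial factors, $z$ enters through $u^z$, where $u$ is a product of factors $(4\pi\alpha)^{-1/2}$. This is a smooth positive function of parameters that range over a compact set. Since $zu^z=u\pd_uu^z$, the pairing equals $\langle\nu,u^z\rangle$ for a compactly supported distribution $\nu$ on $(0,\infty)$. By hypothesis, $u^{k_0}\nu$ annihilates all polynomials for some $k_0$. Hence $\nu=0$.
\end{proof}

Because realization is injective for large $k$, the order in which the edges of a graph are joined is immaterial. We obtain operators $W^z_{\eps,L}$, $W'^{\,z}_{\eps,L}$ and $\QME^z_L$ on extended functionals, and \eqref{semigroup} and \eqref{intertwine} hold for every $z\in\C$. The map $\CME$ on local extended functionals does not use (ii), so \emph{it is independent of $z$}.

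Let $\gamma$ be a connected graph with at least one leg and $E\geq1$ edges, with local extended kernels at its vertices. Let $w_\gamma(t,z)$ be the kernel obtained by joining along each edge $e$ at time $t_e$. The following is proved in the appendix.

\begin{Proposition}\label{PropWeights}\
\begin{enumerate}
\item If $\operatorname{Re}z$ is sufficiently negative, then $w_\gamma(t,z)$ is bounded on $(0,L]^E$. If moreover $\gamma$ has one vertex and one edge, then $w_\gamma(t,z)\to0$ as $t\to0$.
\item The integral $\int_{(0,L]^E}w_\gamma(t,z)\,dt$ continues meromorphically to $z\in\C$.
\item Each of its Laurent coefficients at $z=0$ has an asymptotic expansion $\sum_{j,r}L^{j/2}(\log L)^r\,\Phi_{j,r}$ as $L\to0$, with $\Phi_{j,r}$ local.
\end{enumerate}
\end{Proposition}

Now let $J$ be a local extended interaction whose components are polynomials in $z^{-1}$. Define $W^z_L(J)$ and $W'^{\,z}_L(J;F)$, for local $F$, by using these meromorphic integrals as graph weights. Property (T) continues to hold.

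\begin{Lemma}\label{LemReg}
As meromorphic functions of $z$,
\begin{align}
W^z_{L,L'}(W^z_L(J))&=W^z_{L'}(J),\label{RGz}\\
\QME^z_L(W^z_L(J))&=W'^{\,z}_L\big(J;\CME(J)\big).\label{APz}
\end{align}
\end{Lemma}

\begin{proof}
Each type involves finitely many graphs, so it suffices to treat $\operatorname{Re}z\ll0$. There $W^z_{\eps,L}(J)\to W^z_L(J)$ as $\eps\to0$, by Proposition \ref{PropWeights}(1). This gives \eqref{RGz} from \eqref{semigroup}, and shows that the left side of \eqref{intertwine} tends to that of \eqref{APz}.

For the right side, note that
\[
\QME^z_\eps(J)-\CME(J)=\tfrac12\big(\{J,J\}_\eps-\{J,J\}\big)+\hbar\,\dv^z_\eps J+(Q_\eps-Q)J .
\]
Each of the three terms tends to zero. For the first and third this is the continuity of (i) at $t=0$, and for the second it is Proposition \ref{PropWeights}(1). Insert these terms into a graph whose other times are fixed and positive. The result still tends to zero. It is also bounded uniformly in $\eps$ and in the other times, by Proposition \ref{PropWeights}(1) applied to that graph and to the graph with the one additional edge. Dominated convergence finishes the proof.
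\end{proof}

\subsection{Minimal Subtraction}

Call a local extended functional \emph{polar} if each of its components is a polynomial in $z^{-1}$ without constant term.

\begin{Proposition}\label{PropMS}
Let $I$ be a local extended interaction independent of $z$. There is a unique polar interaction $C$ such that $W^z_L(I+C)$ is regular at $z=0$ for all $L$. The family
\[
I[L]=\res W^z_L(I+C)\big|_{z=0}
\]
is a theory, and modulo $\hbar$ it tends to $\res I$ as $L\to0$. Moreover, $I[L]_\tau-\res I_\tau$ depends only on the components of $I$ of type less than $\tau$.
\end{Proposition}

\begin{proof}
Suppose that $C$ has been constructed in types less than $\tau$, and put $J=I+C_{<\tau}$. By \eqref{RGz} and (T), the difference $W^z_{L'}(J)_\tau-W^z_L(J)_\tau$ is a finite sum of graphs whose edges carry $P(L,L')$ and whose vertices are components of $W^z_L(J)$ of type less than $\tau$. These vertices are regular at $z=0$, and the operations are holomorphic. So the polar part of $W^z_L(J)_\tau$ is independent of $L$. It therefore equals the constant term of its expansion in Proposition \ref{PropWeights}(3), and so it is local. By (T), we can and must take $C_\tau$ to be its negative.

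Setting $z=0$ in \eqref{RGz} and restricting gives $I[L']=W_{L,L'}(I[L])$. The local expansion comes from Proposition \ref{PropWeights}(3). Modulo $\hbar$ only trees contribute. Their integrands are bounded and independent of $z$, so $C\equiv0$ modulo $\hbar$ and trees with an edge tend to zero with $L$. The last assertion is (T).
\end{proof}

The construction involves no choices. It is computed in a local orthonormal frame of $TX$, using only contractions with $\eta$ and the duality pairing, so it is independent of the frame. It also commutes with isometries of $\Sigma$.

\subsection{The Quantum Master Equation}

The next result says that the leading failure of the quantum master equation is exactly the leading failure of the classical one.

\begin{Proposition}\label{PropAP}
Let $I$ and $I[L]$ be as in Proposition \ref{PropMS}. Suppose that $\CME(I)$ vanishes in types less than $\tau$. Then so does $\QME_L(I[L])$, and
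\[
\QME_L(I[L])_\tau=\res\CME(I)_\tau .
\]
\end{Proposition}

\begin{proof}
Put $J=I+C$. The difference
\[
\CME(J)-\CME(I)=\sd C+QC+\{I,C\}+\tfrac12\{C,C\}
\]
is polar, because the operations on the right do not involve $z$. Let $\tau'\leq\tau$, and suppose inductively that $\CME(J)$ vanishes in types less than $\tau'$. Then \eqref{APz} and (T) give
\[
\QME^z_L(W^z_L(J))_{\tau'}=\CME(J)_{\tau'} .
\]
The left side is regular at $z=0$. Hence the polar difference vanishes in type $\tau'$, and $\CME(J)_{\tau'}=\CME(I)_{\tau'}$. For $\tau'<\tau$ this is zero, which continues the induction. Now set $z=0$ in the last display and restrict.
\end{proof}

No operation lowers the power of $\hbar$, so this whole section also holds modulo $\hbar^N$.

\section{Cohomological Analysis}\label{SecCoho}

We next determine the flat data. We work modulo $\hbar^N$, with $1\le N\le\infty$, and consider only data that reduce to \eqref{geom} modulo $\hbar$. Two flat data are \emph{homotopic} if they are the ends of such a flat datum over $X\times[0,1]$.

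\begin{Proposition}\label{PropClass}
Taking jets, as in \eqref{geom}, gives a bijection from formal deformations of $(g,\omega,\rho)$ up to formal diffeomorphism onto homotopy classes of flat data.
\end{Proposition}

\begin{proof}
Let $\mathcal G$ be the group of exponentials $e^\xi$, where $\xi=O(\hbar)$ is a formal vector field with coefficients in $C^\infty(X)[[\hbar]]$. It acts on $h$ and $\theta$, and on $D$ by conjugation. A datum over $X\times[0,1]$ has the form $(h_s,\theta_s,Y_s+ds\,\xi_s)$ with $\xi_s=O(\hbar)$. It is flat if and only if each $(h_s,\theta_s,Y_s)$ is flat and
\[
\pd_sh_s=-\Lie_{\xi_s}h_s,\qquad \pd_s\theta_s=-\Lie_{\xi_s}\theta_s,\qquad \pd_sD_s=-[\xi_s,D_s].
\]
Integrating these equations order by order in $\hbar$ shows that homotopic data lie in one $\mathcal G$-orbit. Taking $\xi_s$ constant gives the converse.

Write $D=\nabla_\hbar+d_{CE}+c^aY_a$, where $\nabla_\hbar$ raises the form degree on $X$. Flatness gives $\nabla_\hbar^2=0$. If $\nabla_\hbar=\nabla+\hbar^j\kappa+O(\hbar^{j+1})$ with $j\geq1$, then $\nabla\kappa=0$. By Lemma \ref{LemJet} we have $\kappa=\nabla\xi$, and conjugation by $e^{\hbar^j\xi}$ removes this term. Thus every orbit contains a datum with $\nabla_\hbar=\nabla$.

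For such a datum, the components of the flatness equations of form degree one say that $h$, $\theta$ and the $Y_a$ are $\nabla$-flat. By Lemma \ref{LemJet} they are the jets of tensor fields $g_\hbar$, $\omega_\hbar$ and $\rho_\hbar(e_a)$. The remaining equations say precisely that these form a formal deformation. Finally, $e^\xi$ commutes with $\nabla$ if and only if $\nabla\xi=0$, that is, if and only if $\xi$ is the jet of a vector field on $X$.
\end{proof}

To compare with \cite{Ng}, let $X=G/H$ with $G$ connected, and take $\omega_\hbar=0$ and $N=2$. Sending a first order deformation to the class of its variation of $\rho$, we see that the space $\mathrm{Def}$ of classes fits into an exact sequence
\[
0\to\Met^G\to\mathrm{Def}\to H^1(\g,\Vect(X))\to H^1\big(\g,\Gamma(\mathrm{Sym}^2T^*X)\big).
\]
For compact semisimple $G$ one has $H^1(\g,\Vect(X))=0$, and we recover Nguyen's deformation space $\Met^G$. In general, the action itself may deform.

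\section{Example: The $SU(2)\times S^1$ Model}\label{SecEx}

Let $X=G=SU(2)\times S^1$, with a bi-invariant metric $g$ and $\omega=0$, and let $G$ act by left translations. Let $e$ generate the center of $\g$, so that $\rho(e)=\pd_\phi$ rotates the circle. Choose a left invariant vector field $V$ on $SU(2)$ and a left invariant symmetric two-tensor $g_1$ with $\Lie_Vg_1\neq0$. Put
\[
g_\hbar=g+\hbar g_1,\qquad \rho_\hbar(e)=\pd_\phi+\hbar V,\qquad \rho_\hbar=\rho\ \text{ on }\mathfrak{su}(2).
\]
The field $V$ is Killing for $g$ and commutes with $\rho(\g)$, so this is a deformation modulo $\hbar^2$. An extension by terms $\hbar^2g_2$ and $\hbar^2\rho_2$ would have to satisfy
\[
\Lie_{\pd_\phi}g_2+\Lie_{\rho_2(e)}g+\Lie_Vg_1=0 .
\]
Average this equation over $G$. The first term averages to zero. So does the second, because every left invariant vector field is Killing. The third is invariant and nonzero. Hence no extension exists.

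By Theorem \ref{MainThm2}, this model has a renormalizable one-loop quantization with no renormalizable two-loop extension. The offending term $d\phi\otimes\Lie_Vg_1$ is a nonzero element of $H^1(X;\Met^G)$. The model is nevertheless free of anomalies, by Theorem \ref{MainThm}. The obstruction reflects only a bad choice of finite counterterms at one loop.

\section{Global Quantization}\label{SecGlobal}

To apply Section \ref{SecRR} we must extend the classical interaction. Let $\hat S[h]$ be the local extended functional whose realization on $\Sigma\times\R^k$ is
\[
\frac12\int_{\Sigma\times\R^k}h_{ij}(\pi)\langle d\pi^i,d\pi^j\rangle
\]
for every $k$. It exists because the extra momenta enter only through $p_i\cdot p_j$. Let $\hat S[\theta]$ and $\hat S[Y]$ be the products of $S[\theta]$ and $S[Y]$ with the delta function at $a=0$. Thus $\hat S[\theta]$ is realized by $\int\pi^*B\wedge d^kx$. For $I=I(h,\theta,Y)$, put
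\[
\hat I=\hat S[\eta]-\hat S[h]-\hat S[\theta]+\hat S[Y],
\]
so that $\res\hat I=I$. Let $\hat I[L]$ be the theory of Proposition \ref{PropMS}.

\begin{Lemma}\label{LemFlat}
The theory $\hat I[L]$ satisfies the quantum master equation if and only if the datum is flat. The same holds modulo $\hbar^N$.
\end{Lemma}

\begin{proof}
The computation in Lemma \ref{LemCME} is valid on $\Sigma\times\R^k$ for every $k$. Hence
\[
\CME(\hat I)=-\hat S[Dh]-\hat S[D\theta]-\hat S[D^2].
\]
If the datum is flat, this vanishes, and Proposition \ref{PropAP} gives the quantum master equation. Otherwise, let $\tau$ be the first type in which it is nonzero. Then $\res\CME(\hat I)_\tau\neq0$, since a sum $S[h']+S[\theta']+S[Y']$ determines its tensors. By Proposition \ref{PropAP} again, the quantum master equation fails in type $\tau$.
\end{proof}

\subsection{Renormalizability}

In this subsection $\Sigma=\R^2$. Let $r_\lambda$ act by $\pi(x)\mapsto\pi(\lambda x)$ and $\check\pi(x)\mapsto\lambda^2\check\pi(\lambda x)$, and put $r_\lambda^*F=F\circ r_{\lambda^{-1}}$. As in \cite{Cos,Ng}, define
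\[
\RG_\lambda I[L]=r_\lambda^*I[\lambda^2L].
\]
A theory is \emph{renormalizable} if each $\RG_\lambda I[L]_\tau$ is a polynomial in $\log\lambda$. This is the strict, scale invariant form of the condition, which is the one used in \cite{Ng}.

We let $r_\lambda^*$ act on extended kernels by also dilating $\cQ_n$, so that each extra momentum counts as a derivative. On local functionals, extended or not, $r^*_\lambda$ is diagonalizable, with eigenvalues integer powers of $\lambda$. Therefore:
\begin{enumerate}
\item[(S)] if $\Phi$ is local and $r_\lambda^*\Phi$ is a polynomial in $\log\lambda$, then $r_\lambda^*\Phi=\Phi$.
\end{enumerate}

\begin{Lemma}\label{LemBij}
The map $(h,\theta,Y)\mapsto\hat I[L]$ is a bijection from data onto renormalizable theories invariant under translations and rotations. The same holds modulo $\hbar^N$.
\end{Lemma}

\begin{proof}
We first show that $\hat I[L]$ is renormalizable. The interaction $\hat I$ is scale invariant. Suppose that $C$ is scale invariant in types less than $\tau$. Write $W^z_L(\hat I+C_{<\tau})_\tau=\sum_\ell F_\ell(z,L)$, where $F_\ell$ collects the graphs with $\ell$ loops. Substitute $t\mapsto\lambda^2t$ on each edge. The propagator is scale invariant in two dimensions, and each use of (ii) contributes a factor $\lambda^{-z}$. So
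\[
\RG_\lambda F_\ell=\lambda^{-\ell z}F_\ell .
\]
Every Laurent coefficient of $\RG_\lambda\sum_\ell F_\ell$ is thus a polynomial in $\log\lambda$. Applied to the polar part $-C_\tau$, which is local and independent of $L$, this and (S) show that $C_\tau$ is scale invariant. Applied to the constant coefficient, it shows that $\RG_\lambda\hat I[L]_\tau$ is a polynomial in $\log\lambda$. Rotation invariance holds because the construction is canonical.

Injectivity follows from the last assertion of Proposition \ref{PropMS}, since $I$ determines the datum.

For surjectivity, let $I'[L]$ be a renormalizable invariant theory. Suppose we have found a datum for which $\hat I[L]$ agrees with $I'[L]$ in types less than $\tau$. By (T), the difference $\Phi=I'[L]_\tau-\hat I[L]_\tau$ is independent of $L$. By the asymptotic expansions, at each point of $X$ it is a limit of elements of a finite dimensional space of local functionals, so it is local. It is rotation invariant, and by (S) it is scale invariant.

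Hence each term of $\Phi$ has either one anti-field and no derivatives, or no anti-field and two derivatives. In the second case, integration by parts puts it in the form
\[
\int\big(h'_{ij}(\pi)\,\delta^{\mu\nu}+B'_{ij}(\pi)\,\epsilon^{\mu\nu}\big)\pd_\mu\pi^i\,\pd_\nu\pi^j .
\]
So $I+\Phi$ is again the interaction of a datum. By Proposition \ref{PropMS}, its theory agrees with $I'[L]$ in types up to and including $\tau$. Induction on $\tau$ completes the proof.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $I$ be the interaction of the geometric datum \eqref{geom}. This datum is flat, so $\hat I[L]$ is a quantization by Proposition \ref{PropMS} and Lemma \ref{LemFlat}. The datum is natural in $(X,g,\omega,\rho)$, and the passage from $I$ to $\hat I[L]$ is canonical and pointwise on $X$. This proves (1) and (2). Statement (3) is part of Lemma \ref{LemBij}.
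\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm2}]
By Lemmas \ref{LemFlat} and \ref{LemBij}, renormalizable invariant quantizations modulo $\hbar^N$ are in bijection with flat data modulo $\hbar^N$ that reduce to \eqref{geom}. The same holds over $X\times[0,1]$, so the bijection matches homotopies. Proposition \ref{PropClass} now gives the classification.

The bijection between quantizations and flat data commutes with reduction modulo powers of $\hbar$, and elements of $\mathcal G$ lift to all orders. This proves the statement about extensions. Finally, when $\omega=0$ the bijection commutes with reflections of $\R^2$, which act on data by $\theta\mapsto-\theta$. So a quantization is reflection invariant exactly when $\theta=0$. When $\omega\neq0$, neither condition can hold.
\end{proof}

\appendix

\section{Feynman Weights}

We prove Proposition \ref{PropWeights}, using Hepp's sectors \cite{Hepp}. Related arguments on manifolds appear in \cite[App.~1]{Cos} and \cite{DZ}.

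It suffices to treat one sector, in which we number the edges so that $t_1\leq\dots\leq t_E\leq L$. Put
\[
s_e=\sqrt{t_e}=\sigma_e\sigma_{e+1}\cdots\sigma_E,
\]
where $\sigma_e\in(0,1]$ for $e<E$ and $\sigma_E\in(0,\sqrt L\,]$. For $f\le e$, the ratio $s_f/s_e$ is a monomial in the $\sigma$'s. Let $\ell_e$ be the number of loops in the subgraph formed by the first $e$ edges. We claim that
\begin{equation}\label{sector}
w_\gamma(t,z)=\prod_e\sigma_e^{-n_e-\ell_ez}\cdot F(\sigma,z)
\end{equation}
for some integers $n_e\geq0$, with the following properties:
\begin{enumerate}
\item[(A)] $F$ is entire in $z$ and smooth in $\sigma$ up to the faces $\sigma_e=0$;
\item[(B)] the Taylor coefficients of $F$ in $\sigma_E$ at $\sigma_E=0$ are local;
\item[(C)] $n_e=0$ whenever $\ell_e=0$.
\end{enumerate}
Smooth means that, for each $j$, the function is of class $C^j$ with values in one of our Banach spaces.

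The \emph{greedy forest} of a set of edges is formed by going through them in increasing order and keeping each edge that does not close a cycle. The endpoints of a discarded edge $e$ are then joined by a path of kept edges $f<e$.

Since the vertices are local, $w_\gamma$ is a finite sum of products of a distribution on $\cQ_n$ and a distribution on $\Sigma_n$. We treat these factors separately.

\subsection*{The Extra Dimensions}

Let $T$ be the greedy spanning tree of $\gamma$, and first take $z=k$ to be an integer. Use the momenta $v_e/s_e$ of the edges $e\notin T$ as loop momenta. The momentum through $f\in T$ is $p_f+\sum\pm v_e/s_e$, where $p_f$ is a combination of external momenta and the sum involves only edges $e>f$. The exponent of the Gaussian is minus
\[
\sum_{e\notin T}|v_e|^2+\sum_{f\in T}\Big|s_fp_f+\sum\pm\frac{s_f}{s_e}v_e\Big|^2 .
\]
This is polynomial in $\sigma$. Its quadratic part in $v$ is a matrix $M_\sigma\geq1$, and the external momenta enter only through $\sigma_Ep$. The Jacobian is $\prod_{e\notin T}s_e^{-k}=\prod_e\sigma_e^{-\ell_ek}$. The vertices contribute a polynomial in the inner products of all the momenta. Gaussian integration therefore gives
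\[
\prod_e\sigma_e^{-\ell_ek}\cdot\det(4\pi M_\sigma)^{-k/2}\cdot\Pi\cdot e^{-\sigma_E^2a_\sigma(p)} .
\]
Here $a_\sigma$ is a nonnegative form depending smoothly on $\sigma$. The factor $\Pi$ is a polynomial in $k$ and the $p_i\cdot p_j$, whose coefficients are smooth functions of $\sigma$ divided by a monomial.

By the argument of Lemma \ref{LemTransfer}, the same formula holds with $k$ replaced by $z$. It describes a combination of derivatives of the delta function at $\sigma_E^2a_\sigma\in\cQ_n$. This factor thus has the form \eqref{sector} with (A), and its Taylor coefficients in $\sigma_E$ are supported at $0$.

\subsection*{The Source}

Suppose that $\Sigma$ is closed, and fix $r_0$ below its injectivity radius. The small time expansion of the heat kernel \cite[Thm.~2.30]{BGV} holds with all derivatives. Together with Borel's lemma, it shows that every derivative of $K_t$ is a sum
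\[
t^{-j/2}e^{-d(x,x')^2/4t}\,\Psi(t,x,x')+\Psi'(t,x,x'),
\]
where $j$ is an integer, $\Psi$ and $\Psi'$ are smooth for $t\geq0$, $\Psi$ is supported in $d(x,x')\leq r_0$, and $\Psi'$ vanishes to infinite order at $t=0$. Expand the product over all edges. In a given term, call an edge \emph{near} if it carries the first summand.

Take the greedy forest of the near edges, and choose a root in each component. For a forest edge $f$, directed away from the root, write its far endpoint as the exponential of $s_fu_f$ at the other endpoint. By parallel transport along the forest, we regard $u_f$ as a tangent vector at the root. The positions of all vertices are now smooth functions of the roots and the vectors $s_fu_f$. The edge $f$ contributes the factor $e^{-|u_f|^2/4}$, and its Jacobian is $s_f^m$ times a smooth function.

Let $e$ be a discarded near edge. Its endpoints coincide when $s_fu_f=0$ for all $f$ on the forest path joining them, and all these edges satisfy $f<e$. Replace $d^2$ by a smooth nonnegative function that agrees with it for $d\le r_0$. This function vanishes to second order on the diagonal, so Taylor's theorem gives
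\[
\frac{d^2}{t_e}=\sum_{f,f'<e}G_{ff'}\Big(\frac{s_f}{s_e}u_f,\frac{s_{f'}}{s_e}u_{f'}\Big),
\]
where the bilinear forms $G_{ff'}$ depend smoothly on the roots and the vectors $s_fu_f$.

Consequently, after pairing with a test function and multiplying by a monomial in $\sigma$, the integrand is $\prod_fe^{-|u_f|^2/4}$ times a smooth function of $\sigma$, the roots and $u$. Each derivative of this function is bounded by a polynomial in $u$ times a $C^r$ norm of the test function. Integrating over $u$ and the roots gives (A).

If some edge is not near, the term vanishes to infinite order at $\sigma_E=0$. Otherwise there is a single root, and at $\sigma_E=0$ all vertices lie at it. Each Taylor coefficient in $\sigma_E$ is then the integral over $\Sigma$ of a differential operator applied to the test function on the diagonal. This gives (B).

For $\Sigma=\R^m$ the argument is the same, with every edge near, $\Psi$ polynomial, and the root fixed at the origin. It also allows test functions of polynomial growth. So the kernels we construct decay rapidly away from the diagonal, as is required in \cite{Cos}.

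\subsection*{Forests}

The edges with $\ell_e=0$ are $1,\dots,e_0$ for some $e_0\geq0$, and they form a forest. Fix positive values of $\sigma_e$ for $e>e_0$, which fixes the corresponding times. To compute $w_\gamma$, first build each tree of this forest by attaching one local vertex at a time. These operations are bounded uniformly for times in $[0,L]$. The remaining edges have fixed positive times. Hence $w_\gamma$ stays bounded as $\sigma_1,\dots,\sigma_{e_0}$ approach zero.

By Taylor's theorem, $F$ is therefore divisible by $\prod_{e\leq e_0}\sigma_e^{n_e}$. This holds first for positive values of the other variables, and then by continuity for all values. The quotient still satisfies (A) and (B). This proves (C), and with it the claim.

\subsection*{Integration}

Part (1) of Proposition \ref{PropWeights} is immediate from \eqref{sector} and (C). Since $dt$ is a monomial times $d\sigma$, the integral over the sector is a constant multiple of
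\[
\int\prod_e\sigma_e^{c_e-\ell_ez}\,F(\sigma,z)\,d\sigma,
\]
where the $c_e$ are integers, and $c_e\geq0$ whenever $\ell_e=0$. Subtracting Taylor polynomials in the variables with $\ell_e>0$ continues this integral meromorphically. This is part (2).

For part (3), integrate out $\sigma_1,\dots,\sigma_{E-1}$ in this way and expand in $\sigma_E$. By (B), the integral equals a finite sum
\[
\sum_jL^{(j-\ell_Ez)/2}\,\Phi_j(z),
\]
with $\Phi_j$ meromorphic and local, plus a remainder. On a small circle about $z=0$, the remainder is uniformly of arbitrarily high order in $L$ once enough terms are taken. Cauchy's formula now gives the stated expansion of each Laurent coefficient. \qed

\begin{thebibliography}{BBBCD}

\bibitem[AFM]{AFM} L. Alvarez-Gaum\'e, D. Freedman, and S. Mukhi. \textit{The background field method and the ultraviolet structure of the supersymmetric nonlinear $\sigma$-model.} Ann. Phys. 134 (1981), 85--109.

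\bibitem[Bar]{Bar} G. Barnich. \textit{On the quantum Batalin-Vilkovisky formalism and the renormalization of non linear symmetries.} arXiv:hep-th/9807210.

\bibitem[BBBCD]{BBBCD} C. Becchi, A. Blasi, G. Bonneau, R. Collina, and F. Delduc. \textit{Renormalizability and infrared finiteness of non-linear $\sigma$-models: a regularization-independent analysis for compact coset spaces.} Comm. Math. Phys. 120 (1988), 121--148.

\bibitem[BP]{BP} C. Becchi and O. Piguet. \textit{On the renormalization of two-dimensional chiral models.} Nucl. Phys. B 315 (1989), 153.

\bibitem[BGV]{BGV} N. Berline, E. Getzler, and M. Vergne. \textit{Heat kernels and Dirac operators.} Springer, 1992.

\bibitem[BM]{BM} P. Breitenlohner and D. Maison. \textit{Dimensional renormalization and the action principle.} Comm. Math. Phys. 52 (1977), 11--38.

\bibitem[BLZ]{BLZ} E. Br\'ezin, J. C. Le Guillou, and J. Zinn-Justin. \textit{Renormalization of the nonlinear $\sigma$ model in $2+\eps$ dimensions.} Phys. Rev. D 14 (1976), 2615--2621.

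\bibitem[CDDR]{CDDR} M. Carfora, C. Dappiaggi, N. Drago, and P. Rinaldi. \textit{Ricci flow from the renormalization of nonlinear sigma models in the framework of Euclidean algebraic quantum field theory.} arXiv:1809.07652.

\bibitem[Cos]{Cos} K. Costello. \textit{Renormalization and effective field theory.} Math. Surveys and Monographs 170, Amer. Math. Soc., 2011.

\bibitem[DZ]{DZ} N. V. Dang and B. Zhang. \textit{Renormalization of Feynman amplitudes on manifolds by spectral zeta regularization and blow-ups.} J. Eur. Math. Soc. 23 (2021), 503--556.

\bibitem[Fr]{Fr} D. Friedan. \textit{Nonlinear models in $2+\eps$ dimensions.} Ann. Phys. 163 (1985), 318--419.

\bibitem[GW]{GW} R. Grady and B. Williams. \textit{Homotopy RG flow and the non-linear $\sigma$-model.} arXiv:1710.05973.

\bibitem[He]{Hepp} K. Hepp. \textit{Proof of the Bogoliubov-Parasiuk theorem on renormalization.} Comm. Math. Phys. 2 (1966), 301--326.

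\bibitem[HV]{HV} G. 't Hooft and M. Veltman. \textit{Regularization and renormalization of gauge fields.} Nucl. Phys. B 44 (1972), 189--213.

\bibitem[LL]{LiLi} Q. Li and S. Li. \textit{On the B-twisted topological sigma model and Calabi-Yau geometry.} J. Diff. Geom. 102 (2016), 409--484.

\bibitem[Lu]{Lu} M. L\"uscher. \textit{Dimensional regularisation in the presence of large background fields.} Ann. Phys. 142 (1982), 359.

\bibitem[Ng]{Ng} T. Nguyen. \textit{Quantization of the nonlinear sigma model revisited.} arXiv:1408.4466.

\bibitem[Sp]{Sp} D. C. Spencer. \textit{Overdetermined systems of linear partial differential equations.} Bull. Amer. Math. Soc. 75 (1969), 179--239.

\end{thebibliography}

\end{document}
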